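\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\bl}{Bl}
\DeclareMathOperator{\mult}{mult}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\by}{\mathbf{y}}
\setlist[enumerate]{label={\rm(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
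\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title{Mori Dream Spaces and semigroups of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the Mori Dream property of the blow-up of a weighted projective space at the identity point changes when new weights are adjoined, provided that none of them is a gap of the weight semigroup below the nef threshold. We show that in every dimension $n\geq 3$ a positive proportion of all weights give a blow-up which is not a Mori Dream Space. For weights at most $N$, this proportion tends to $1$ as $N\to\infty$ if $10^5\log N\leq n=o(N)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks for which weights, and for how many, the blow-up of a complex weighted projective space at the identity point $p$ of its torus is a Mori Dream Space (MDS) in the sense of Hu and Keel \cite{HK}. Equivalently, we ask when the symbolic Rees algebra of an affine monomial curve is finitely generated.

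Most of what is known concerns planes. Cutkosky \cite{Cut} gave the geometric formulation and sufficient conditions for finite generation. Goto, Nishida and Watanabe \cite{GNW} found the first planes whose blow-up is not a MDS. Further examples and criteria appear in \cite{GK,IK,Kur}, among others. In any dimension, Laface and Ugaglia \cite{LU} determined when the Cox ring of the blow-up is generated in Rees multiplicity one.

Examples of dimension at least $3$ which are not MDS were constructed by Gonz\'alez and Karu \cite{GK19} and by He \cite{He}. The main theorem of \cite{He} starts from pairwise coprime $a,b,c$ such that $\bl_p\PP(a,b,c)$ is not a MDS and carries a negative curve, of degree $\lambda>0$ and multiplicity $\mu$ at $p$. It states that $\bl_p\PP(a,b,c,d_1,\dots,d_{n-2})$ is not a MDS if every $d_i$ satisfies
\[
\text{(A)}\quad d_i\in \NN a+\NN b+\NN c
\qquad\text{and}\qquad
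\text{(B)}\quad d_i<abc\mu/\lambda .
\]
The weights covered by \cite{GK19} and \cite{He} have density zero in each dimension $n\geq3$ (see Section \ref{comparison}).

To state our results, let $\ba=(a_0,\dots,a_n)$, $n\geq1$, be a vector of positive integers. We call it \emph{coprime} if $\gcd(a_0,\dots,a_n)=1$. We do not require it to be well-formed. Let $\Gamma(\ba)=\sum\NN a_i$, where $0\in\NN$. A \emph{gap} is a positive integer outside $\Gamma(\ba)$. On $\bl_p\PP(\ba)$, let $H$ be the pullback of the class of degree one and $E$ the exceptional divisor. The \emph{nef threshold} of a coprime vector $\ba$ is
\[
\nu(\ba):=\min\{\tau\mid \tau H-E\text{ is nef}\},
\]
the reciprocal of the Seshadri constant at $p$. Our main result is the following.

\begin{theorem}\label{main}
Let $\ba$ be coprime and let $d_1,\dots,d_k$ be positive integers, each of which lies in $\Gamma(\ba)$ or is at least $\nu(\ba)$. Then $\bl_p\PP(\ba,d_1,\dots,d_k)$ is a MDS if and only if both of the following hold:
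\begin{enumerate}
\item every $d_i$ lies in $\Gamma(\ba)$,
\item $\bl_p\PP(\ba)$ is a MDS.
\end{enumerate}
\end{theorem}

The bound $\nu(\ba)$ cannot be lowered to $\nu(\ba)-1$, nor to $\theta\nu(\ba)$ for a constant $\theta<1$ (Example \ref{sharp}).

In the setting of \cite{He} the negative curve is extremal, so $\nu(a,b,c)=abc\mu/\lambda$. Thus the next corollary shows that neither the negative curve nor (B) is needed there, and that (A) is not needed for those $d_i$ which violate (B).

\begin{corollary}\label{plane}
Let $(a,b,c)$ be coprime and suppose that $\bl_p\PP(a,b,c)$ is not a MDS. If each $d_i$ lies in $\Gamma(a,b,c)$ or is at least $\nu(a,b,c)$, then $\bl_p\PP(a,b,c,d_1,\dots,d_{n-2})$ is not a MDS.
\end{corollary}

\begin{example}
By \cite{GK}, $\bl_p\PP(7,15,26)$ is not a MDS and has a negative curve with $(\lambda,\mu)=(52,1)$. Hence $\nu=105/2$. The two largest gaps are $46$ and $53$. So $\bl_p\PP(7,15,26,d_1,\dots,d_{n-2})$ is not a MDS whenever all $d_i\geq47$, whereas (B) requires $d_i\leq52$.
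\end{example}

\begin{example}
The binomials $y^3-xz^2$ and $x^4-z^3$ show that $\nu(9,11,12)\leq36$ (Lemma \ref{bounds}), and $37$ is a gap. So $\bl_p\PP(9,11,12,37)$ is not a MDS. Here the blow-up of the plane $\PP(9,11,12)\cong\PP(3,11,4)$ is a MDS, because $11\in\Gamma(3,4)$.
\end{example}

As the last example shows, a large gap is an obstruction by itself. This obstruction is very common. Write $[N]=\{1,\dots,N\}$, and let $\delta(n,N)$ be the proportion of $\ba\in[N]^{n+1}$ for which $\bl_p\PP(\ba)$ is not a MDS.

\begin{theorem}\label{almostall}
Let $(n,N)$ run through a sequence with $N\to\infty$ and $n\geq10^5\log N$. Then $\delta(n,N)\to1$ if and only if $n/N\to0$.
\end{theorem}

\begin{theorem}\label{positive}
There is a constant $\eta>0$ such that $\liminf_{N\to\infty}\delta(n,N)\geq\eta^n$ for every $n\geq3$.
\end{theorem}

We have not tried to optimize the constants. Two cases remain open. First, Theorem \ref{main} says nothing about gaps below $\nu(\ba)$. For typical $\ba$ these are a fraction $O(1/n)$ of all gaps (Corollary \ref{fewgaps}). Second, we do not know whether $n\geq10^5\log N$ can be weakened to $n\to\infty$ in Theorem \ref{almostall}.

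Section \ref{inside} treats weights inside the semigroup. Section \ref{outside} constructs a nef divisor which is not semiample and proves Theorem \ref{main}. Section \ref{thresholds} bounds the nef threshold of random weights, and Section \ref{counting} proves Theorems \ref{almostall} and \ref{positive}. Section \ref{comparison} discusses sharpness and the earlier examples, and Section \ref{application} gives an application to threefolds.

\section{Weights inside the semigroup}\label{inside}

\begin{notation}
Let $\ba$ be coprime. Grade $\CC[x_0,\dots,x_n]$ by $\deg x_i=a_i$, and call its homogeneous elements \emph{forms}. Let $\TT$ be the open torus of $\PP(\ba)$, so that $p=[1:\dots:1]\in\TT$. On $\PP(\ba)$ itself, $H$ denotes the $\Q$-Cartier class with $kH=\mathcal O(k)$ for $k$ divisible by all the weights. We have $H^n=1/(a_0\cdots a_n)$, and
\begin{equation}\label{sup}
\nu(\ba)=\sup_C\frac{\mult_pC}{H\cdot C},
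\end{equation}
where $C$ runs over the irreducible curves through $p$.
\end{notation}

Let $C$ be such a curve and $f$ a form of degree $k$ which does not vanish identically on $C$. By passing to a power of $f$, we see that $f$ has at most $k(H\cdot C)$ zeros on $C\cap\TT$, counted with intersection multiplicity. In particular, if $f$ has order at least $m$ at $p$, then
\begin{equation}\label{bezout}
m\cdot\mult_pC\leq k\,(H\cdot C).
\end{equation}

\begin{lemma}\label{bounds}
Let $\ba=(a_0,\dots,a_n)$ be coprime.
\begin{enumerate}
\item If there are $n$ forms $x^{u_j}-x^{v_j}$ of degree at most $D$ such that the vectors $u_j-v_j$ are linearly independent, then $\nu(\ba)\leq D$.
\item If $\by\in\Z^{n+1}$ is not a multiple of $\ba$, then $1/\nu(\ba)\leq\max_i y_i/a_i-\min_i y_i/a_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The binomials vanish at $p$ and have finitely many common zeros in $\TT$. So \eqref{bezout} applies to each curve through $p$, with one of them as $f$.

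(ii) The map $z\mapsto[z^{y_0}:\dots:z^{y_n}]$ extends to a nonconstant map from $\PP^1$ whose image contains $p$. For divisible $k$, the sections $x_i^{k/a_i}$ generate $kH$ and pull back to $z^{ky_i/a_i}$. Hence the pullback of $H$ has degree $\max y_i/a_i-\min y_i/a_i$. Now use \eqref{sup}.
\end{proof}

Let $I^{(m)}\subseteq\CC[x_0,\dots,x_n]$ be the ideal of polynomials of order at least $m$ along the curve $O=\{(t^{a_0},\dots,t^{a_n})\mid t\in\CC^*\}$. It is the unit ideal for $m\leq0$. The extended symbolic Rees algebra is
\[
\cR(\ba):=\bigoplus_{m\in\Z}I^{(m)}s^{-m}\subseteq\CC[x_0,\dots,x_n,s^{\pm1}].
\]
Suppose $n\geq2$. For $k$ divisible by all the weights, $H^0(kH-mE)$ is the part of $I^{(m)}$ of degree $k$. So a Cox ring of $\bl_p\PP(\ba)$ in the sense of \cite{HK} is a Veronese subring of finite index of the bigraded domain $\cR(\ba)$. Passing to such a subring does not affect finite generation \cite[\S1.1.2]{ADHL}. By \cite[Prop.~2.9]{HK} we get the familiar criterion that $\bl_p\PP(\ba)$ is a MDS if and only if $\cR(\ba)$ is finitely generated. For $n=1$ both properties always hold.

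The following is a simple case of the binomial expansion for symbolic powers of a sum of ideals \cite{HNTT}.

\begin{prop}\label{polynomial}
If $d>0$ lies in $\Gamma(\ba)$, then $\cR(\ba,d)$ is a polynomial ring in one variable over $\cR(\ba)$. Consequently, whether $\bl_p\PP(\ba)$ is a MDS depends only on $\Gamma(\ba)$.
\end{prop}

\begin{proof}
Let $y$ be the new variable. Choose a monomial $x^u$ of degree $d$ and put $z=y-x^u$. In the coordinates $(x,z)$ the curve attached to $(\ba,d)$ is $O\times\{0\}$. A polynomial $f=\sum_jf_j(x)z^j$ has order at least $m$ along it if and only if $f_j\in I^{(m-j)}$ for every $j$. Since
\[
fs^{-m}=\sum_j\bigl(f_js^{-(m-j)}\bigr)(z/s)^j,
\]
we get $\cR(\ba,d)=\cR(\ba)[z/s]$, with $z/s$ transcendental over $\cR(\ba)$. This algebra is finitely generated exactly when $\cR(\ba)$ is. If $\Gamma(\ba)=\Gamma(\bb)$, compare both $\ba$ and $\bb$ with the concatenation $(\ba,\bb)$.
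\end{proof}

\section{Weights outside the semigroup}\label{outside}

In this section we show that a gap forces a certain toric curve to have a cusp, and that the cusp prevents semiampleness. Theorem \ref{main} uses only the case $\ba=\br$ of the next proposition. The general case is needed for Theorem \ref{positive}. The proof of (i) is Ito's fibration argument \cite{Ito}. Part (ii) follows the idea of Gonz\'alez and Karu \cite{GK,GK19} of examining the lattice points next to a vertex of the polytope.

\begin{prop}\label{cusp}
Let $\br=(r_1,\dots,r_n)$ be coprime, $n\geq2$. Let $d$ and $a_1,\dots,a_n$ be positive integers with $a_i\equiv ur_i\pmod d$ for all $i$, where $\gcd(u,d)=1$. Put $\ba=(a_1,\dots,a_n)$, $\alpha=\min a_i/r_i$ and $\beta=\max a_i/r_i$.
\begin{enumerate}
\item We have $\alpha d\leq\nu(\ba,d)\leq\max\{\alpha d,\ \beta\nu(\br)\}$.
\item If $d\notin\Gamma(\br)$, then $\alpha dH-E$ is not semiample on $\bl_p\PP(\ba,d)$.
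\end{enumerate}
In particular, if $d\notin\Gamma(\br)$ and $d\geq(\beta/\alpha)\nu(\br)$, then $\bl_p\PP(\ba,d)$ is not a MDS.
\end{prop}

\begin{proof}
The vector $(\ba,d)$ is coprime. Let $x_1,\dots,x_n,y$ be the coordinates of $X=\PP(\ba,d)$. The chart $y\neq0$ is $\CC^n/G$, where
\[
G=\{(\zeta^{a_1},\dots,\zeta^{a_n})\mid\zeta^d=1\}=\{(\zeta^{r_1},\dots,\zeta^{r_n})\mid\zeta^d=1\}.
\]
The quotient map $(\CC^*)^n\to\TT$ is \'etale and sends $(1,\dots,1)$ to $p$. A monomial $x^\xi$ is $G$-invariant if and only if $d$ divides $\br\cdot\xi$. If $d\mid k$, then setting $y=1$ identifies the forms of degree $k$ on $X$ with the $G$-invariant polynomials of $\ba$-degree at most $k$.

Let $L\subset X$ be the closure of the image of $t\mapsto(t^{r_1},\dots,t^{r_n})$. Then $L\cap\TT$ is a subtorus with coordinate $z=t^d$, and $p$ is the point $z=1$. An invariant monomial $x^\xi$ restricts to $z^{\br\cdot\xi/d}$. Hence, for divisible $k$, the forms of degree $k$ restrict to polynomials in $z$ of degree at most $k/(\alpha d)$. The exponent $0$ is attained by $y^{k/d}$, and the exponent $k/(\alpha d)$ by $x_i^{k/a_i}$ when $a_i/r_i=\alpha$. Therefore $H\cdot L=1/(\alpha d)$, which gives the lower bound in (i).

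Let $C\neq L$ be an irreducible curve through $p$. Choose $x\in(\CC^*)^n$ lying over a point of $C\setminus L$. The image of $x$ in $\PP(\br)$ is not the identity point. Fix a rational number $\tau>\nu(\br)$. Then $\tau H-E$ is ample on the blow-up of $\PP(\br)$. So for sufficiently divisible $m$ there is an $\br$-homogeneous polynomial $f$ of $\br$-degree $m\tau$, of order at least $m$ at $(1,\dots,1)$, with $f(x)\neq0$. We may assume that $d$ divides $m\tau$ and $\beta m\tau$. Then $f$ is $G$-invariant and has $\ba$-degree at most $\beta m\tau$. It thus defines a form of degree $\beta m\tau$ on $X$ which is nonzero on $C$. By \eqref{bezout}, $\mult_pC\leq\beta\tau(H\cdot C)$. Letting $\tau\to\nu(\br)$ proves (i).

For (ii), take a section of $m(\alpha dH-E)$ with $m>0$ divisible. It is a form of degree $m\alpha d$ and of order at least $m$ at $p$. Its restriction to $L$ is a polynomial in $z$ of degree at most $m$ which vanishes to order $m$ at $z=1$. So the restriction is
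\[
c(1-z)^m=c-mcz+\cdots
\]
for some $c\in\CC$. As $d\notin\Gamma(\br)$, no monomial restricts to $z$. Hence $mc=0$, and the section vanishes on $L$. This proves (ii).

Under the last hypotheses $\alpha dH-E$ is nef and not semiample, which is impossible on a MDS.
\end{proof}

Taking $\ba=\br$ and $u=1$, we obtain for every coprime vector $\bb$ and every $d>0$
\begin{equation}\label{adjoin}
\nu(\bb,d)\leq\max\{d,\nu(\bb)\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
If every $d_i$ lies in $\Gamma(\ba)$, the statement follows from Proposition \ref{polynomial}. Suppose that some $d_i$ is a gap. We must show that the blow-up is not a MDS.

List the $d_i$ in increasing order, and delete each one which lies in the semigroup generated by $\ba$ and its predecessors. This does not change the semigroup of all the weights. Let $e_1<\dots<e_j$ be the remaining ones. Then $j\geq1$, and every $e_i$ is a gap of $\Gamma(\ba)$, so $e_i\geq\nu(\ba)$. Put $\bb=(\ba,e_1,\dots,e_{j-1})$. By \eqref{adjoin}, $\nu(\bb)\leq e_j$, and by construction $e_j\notin\Gamma(\bb)$. Proposition \ref{cusp} shows that $\bl_p\PP(\bb,e_j)$ is not a MDS, and Proposition \ref{polynomial} finishes the proof.
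\end{proof}

Corollary \ref{plane} follows at once.

\section{Nef thresholds of random weights}\label{thresholds}

To use Theorem \ref{main} we need gaps above the nef threshold. A nef class has nonnegative top self-intersection, so $\nu(\ba)\geq(a_0\cdots a_n)^{1/n}$. We show that for typical weights this is the true order of magnitude, with a constant independent of $n$, while the gaps extend further by a factor of order $n$.

We bound a Seshadri constant by packing balls, in the spirit of McDuff--Polterovich \cite{MP} and Lazarsfeld \cite{Laz}.

\begin{lemma}\label{balls}
Let $u_1,\dots,u_k\in\CC^{M+1}$ be unit vectors with $|\langle u_i,u_j\rangle|\leq\gamma$ for $i\neq j$, where $0\leq\gamma<1$. Then every reduced curve $Z\subseteq\PP^M$ satisfies
\[
\deg Z\geq\frac{1-\gamma}2\sum_i\mult_{[u_i]}Z.
\]
\end{lemma}

\begin{proof}
Use the Fubini--Study distance $\arccos|\langle u,v\rangle|$, and define $\theta\in(0,\pi/4]$ by $\cos2\theta=\gamma$. The open balls of radius $\theta$ about the points $[u_i]$ are disjoint. In unitary affine coordinates centered at $[u_i]$, the ball is $|z|<\tan\theta$. The Fubini--Study form is $\omega=dd^c\log(1+|z|^2)$, where $d^c$ is normalized so that lines have area $1$.

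On the sphere $|z|=r$ we have $d^c\log(1+|z|^2)=d^c|z|^2/(1+r^2)$. By Stokes' theorem and Lelong's inequality \cite[Ch.~3, \S2]{GH}, for almost every $r$,
\[
\int_{Z\cap\{|z|<r\}}\omega=\frac1{1+r^2}\int_{Z\cap\{|z|<r\}}dd^c|z|^2\geq\frac{r^2}{1+r^2}\mult_{[u_i]}Z.
\]
As $r\to\tan\theta$, the factor tends to $\sin^2\theta=(1-\gamma)/2$. Sum over $i$ and use $\deg Z=\int_Z\omega$.
\end{proof}

\begin{prop}\label{spectral}
Let $a_0,\dots,a_n$ be positive integers with maximum $A$. Let $K\geq1$, and let $(w_\xi)$ be a strictly positive probability distribution on $\{\xi\in\NN^n\mid\xi_1+\dots+\xi_n\leq K\}$. Suppose that $0\leq\gamma<1$ and
\[
\Bigl|\sum_\xi w_\xi\,\zeta^{a_1\xi_1+\dots+a_n\xi_n}\Bigr|\leq\gamma
\qquad\text{whenever }\zeta^{a_0}=1,\ \zeta\neq1.
\]
Then $\ba$ is coprime and $\nu(\ba)\leq2KA/(1-\gamma)$.
\end{prop}

\begin{proof}
If a prime divided all the weights, a root of unity of that order would make the sum equal to $1$. So $\ba$ is coprime, and the points $g_\zeta=(\zeta^{a_1},\dots,\zeta^{a_n})$ with $\zeta^{a_0}=1$ form a group $G$ of order $a_0$. In the chart $x_0\neq0$ we have $\TT=(\CC^*)^n/G$.

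The map $\phi(x)=[\sqrt{w_\xi}\,x^\xi]_\xi$ embeds $(\CC^*)^n$ in a projective space. By hypothesis, it sends the points $g_\zeta$ to unit vectors whose pairwise inner products have absolute value at most $\gamma$.

Let $C\subseteq\PP(\ba)$ be an irreducible curve of multiplicity $m\geq1$ at $p$. Let $C'$ be the preimage of $C\cap\TT$ in $(\CC^*)^n$, and let $Z$ be the closure of $\phi(C')$. The quotient map is \'etale, so $Z$ has multiplicity $m$ at each $\phi(g_\zeta)$. Lemma \ref{balls} gives $\deg Z\geq a_0m(1-\gamma)/2$.

A general hyperplane meets $Z$ in $\deg Z$ points, all in $\phi(C')$. It corresponds to a polynomial $\ell(x_1,\dots,x_n)$ of total degree at most $K$. The product $f(x)=\prod_{g\in G}\ell(gx)$ is $G$-invariant and has weighted degree at most $a_0KA$. So it defines a form of degree $a_0KA$. Counted with multiplicity, $f$ has $a_0\deg Z$ zeros on $C'$, and hence $\deg Z$ zeros on $C\cap\TT$. Therefore
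\[
a_0m(1-\gamma)/2\leq\deg Z\leq a_0KA\,(H\cdot C),
\]
and the claim follows from \eqref{sup}.
\end{proof}

The hypothesis above says that a random walk on $\Z/a_0\Z$ has a spectral gap. For random weights we verify it by a moment estimate, as one does for random Cayley graphs \cite{AR}.

\begin{prop}\label{random}
Let $n\geq3$, $N\geq1$ and $\rho=N^{1+1/n}$. Choose $\ba\in[N]^{n+1}$ uniformly.
\begin{enumerate}
\item With probability at least $1-7(n+1)(3/4)^n$, the vector $\ba$ is coprime and $\nu(\ba)\leq8000\rho$.
\item If $N\geq100^n$, then with probability at least $1-(3/4)^n$, the semigroup $\Gamma(\ba)$ has at most $\rho$ elements in $[0,(n+1)\rho/100]$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Fix $a_0\leq N$ and choose $a_1,\dots,a_n$ independently and uniformly in $[a_0]$. We show that the conclusion fails with probability at most $7(3/4)^n$. This suffices: summing over the position and the value of a largest entry, we get at most $7(n+1)(3/4)^nN^{n+1}$ bad vectors in $[N]^{n+1}$.

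Put $h=N^{-1/n}/16$ and $q=e^{-2h}$. The power series $\bigl((1-q)/(1-qz)\bigr)^{1/n}$ has positive coefficients with sum $1$, so it defines a probability distribution on $\NN$. Let $(v_\xi)$ be the product of $n$ copies of it, a distribution on $\NN^n$. For $\zeta^{a_0}=1$, put $\psi(\zeta)=\sum_\xi v_\xi\zeta^{a_1\xi_1+\dots+a_n\xi_n}$. Then
\[
|\psi(\zeta)|^{2n}=\prod_{i=1}^n\frac{(1-q)^2}{|1-q\zeta^{a_i}|^2}.
\]
If $\zeta$ has order $m$, the $\zeta^{a_i}$ are independent uniform $m$-th roots of unity. From the expansion $(1-q^2)/|1-qz|^2=\sum_{j\in\Z}q^{|j|}z^j$ on $|z|=1$, each factor has mean
\[
\frac{1-q}{1+q}\cdot\frac{1+q^m}{1-q^m}=\tanh(h)\coth(mh)\leq h+\frac1m.
\]
The right side is at most $9h$ if $1/m\leq8h$, and at most $9/(8m)$ otherwise. There are at most $N$ roots $\zeta$ in all, and at most $m$ of order $m$. Since $n\geq3$,
\[
\sum_{\zeta\neq1}\EE|\psi(\zeta)|^{2n}\leq N(9h)^n+\sum_{m\geq2}m\Bigl(\frac9{8m}\Bigr)^n
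\leq\Bigl(\frac9{16}\Bigr)^n\Bigl(1+\sum_{m\geq2}\frac8{m^2}\Bigr)\leq7\Bigl(\frac9{16}\Bigr)^n.
\]
By Markov's inequality, $|\psi(\zeta)|\leq7/8$ for all $\zeta\neq1$, except with probability at most $7(36/49)^n\leq7(3/4)^n$.

Assume that these bounds hold. Under $(v_\xi)$, the sum $\xi_1+\dots+\xi_n$ has mean $q/(1-q)\leq1/(2h)=8N^{1/n}$. So it exceeds $K:=256N^{1/n}$ with probability at most $1/32$. Let $(w_\xi)$ be $(v_\xi)$ conditioned on $\sum\xi_i\leq K$. It satisfies the hypothesis of Proposition \ref{spectral} with
\[
\gamma=\frac{7/8+1/32}{1-1/32}=\frac{29}{31}.
\]
Hence $\ba$ is coprime and $\nu(\ba)\leq31KN\leq8000\rho$.

(ii) We have $\EE(a_i/N)^{-1/2}\leq2$. By Markov's inequality, $\prod a_i\geq(N/8)^{n+1}$ except with probability at most $(2/\sqrt8)^{n+1}\leq(3/4)^n$. Put $D=(n+1)\rho/100$. Then $\sum a_i\leq D$, since $N\geq100^n$. Attaching a unit cube to each lattice point, we see that the number of $\xi\in\NN^{n+1}$ with $\ba\cdot\xi\leq D$ is at most
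\[
\frac{(D+\sum a_i)^{n+1}}{(n+1)!\prod a_i}\leq\Bigl(\frac{16eD}{(n+1)N}\Bigr)^{n+1}\leq\rho.\qedhere
\]
\end{proof}

\begin{corollary}\label{fewgaps}
Let $n\geq3$ and $N\geq100^n$. Apart from a proportion at most $8(n+1)(3/4)^n$, every $\ba\in[N]^{n+1}$ has the following property: $\ba$ is coprime, and all but a fraction at most $10^6/n$ of its gaps $d$ satisfy $d\geq\nu(\ba)$. For these $d$, $\bl_p\PP(\ba,d)$ is not a MDS.
\end{corollary}

\begin{proof}
Take $\ba$ as in both parts of Proposition \ref{random}. We may assume $n>10^6$. There are at least $(n-99)\rho/100$ gaps, and at most $8000\rho$ of them are smaller than $\nu(\ba)$. The last claim is Theorem \ref{main}.
\end{proof}

\section{Counting weights}\label{counting}

\begin{proof}[Proof of Theorem \ref{almostall}]
Choose $\ba\in[N]^{n+1}$ uniformly. If $n/N\not\to0$, then along a subsequence some weight equals $1$ with probability bounded away from zero. In that case $\Gamma(\ba)=\Gamma(1,1)$, and the blow-up is a MDS by Proposition \ref{polynomial}. So $\delta(n,N)\not\to1$.

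Now suppose that $\Lambda:=N/(n+1)\to\infty$. We say that an event is \emph{likely} if its probability tends to $1$. Put
\[
k=\lceil\log\Lambda\rceil,\qquad M=\lfloor2k\Lambda\rfloor,\qquad T=24000M.
\]
Since $k\leq\log N$, we have $2T\leq96000k\Lambda\leq(n+1)\Lambda=N$. Let $\bb$ consist of the weights which are at most $T$.

\emph{Step 1. It is likely that $\bb$ is coprime and $\nu(\bb)\leq T$.}
The number of weights at most $M$ is binomial with mean $M/\Lambda\sim2k$. So it is likely to be at least $k+1$. Given the positions of these weights, the first $k+1$ of them form a uniform vector $\bb'\in[M]^{k+1}$. Eventually $M^{1/k}\leq e(2k)^{1/k}\leq3$. By Proposition \ref{random}(i), it is likely that $\bb'$ is coprime and $\nu(\bb')\leq8000M^{1+1/k}\leq T$. Adjoin the other entries of $\bb$ and use \eqref{adjoin}.

\emph{Step 2. It is likely that $\Gamma(\bb)$ has at most $\Lambda^{3/4}$ elements in $[0,2T]$.}
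(Finer results on the sparsity of random semigroups are in \cite{KMS}.) The probability that some weight is smaller than $\Lambda/k$ is at most $1/k$, so we may discard this event. Put $\sigma=(\log\Lambda)/(4T)$, and let $\Sigma$ be the sum of $1/(\sigma a_i)$ over all $i$ with $\Lambda/k\leq a_i\leq T$. Using $(1-e^{-x})^{-1}\leq1+1/x\leq e^{1/x}$, we get
\[
\#\bigl(\Gamma(\bb)\cap[0,2T]\bigr)\leq e^{2\sigma T}\prod_{a_i\leq T}\frac1{1-e^{-\sigma a_i}}\leq\Lambda^{1/2}e^\Sigma.
\]
Since $1/\sigma=O(\Lambda)$ and $T=O(k\Lambda)$,
\[
\EE\,\Sigma=\frac1{\sigma\Lambda}\sum_{\Lambda/k\leq a\leq T}\frac1a=O(\log k)=o(\log\Lambda).
\]
By Markov's inequality it is likely that $\Sigma\leq\frac14\log\Lambda$, as required.

\emph{Step 3.} The probability that no weight lies in $(T,2T]$ is at most $e^{-T/\Lambda}\to0$. Condition on the positions and values of the weights at most $T$, and on the positions of those in $(T,2T]$. The first of the latter is then uniform in $(T,2T]$. On the event of Step 2, it lies in $\Gamma(\bb)$ with probability at most $\Lambda^{3/4}/T\to0$.

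So it is likely that all the weights outside $\bb$ exceed $\nu(\bb)$, and that one of them is a gap of $\Gamma(\bb)$. By Theorem \ref{main}, $\bl_p\PP(\ba)$ is then not a MDS.
\end{proof}

When $n$ is fixed, most weight vectors have entries of comparable size, and Theorem \ref{main} does not apply to them. We reach such weights through the congruences in Proposition \ref{cusp}.

\begin{lemma}\label{count}
There is an absolute constant $c_0>0$ with the following property. Let $n\geq3$ and $R,D>0$. Let $\cS$ be a set of coprime integer vectors $\br\in[R/5,R]^n$, each having at least $D/200$ gaps $d$ with $1.01\,\nu(\br)\leq d\leq D$. Then at least $c_0D^2\,\#\cS$ weight vectors in $[1,505D]^{n+1}$ give a blow-up which is not a MDS.
\end{lemma}

\begin{proof}
Put $\kappa=500D/R$. Take $\br\in\cS$, a gap $d$ as in the statement, and a unit $u$ modulo $d$. The interval $[\kappa r_i,1.01\kappa r_i]$ has length at least $D\geq d$. So it contains an integer $a_i\equiv ur_i\pmod d$. Then $a_i\leq505D$, and in Proposition \ref{cusp} we have $\beta/\alpha\leq1.01$. Hence $\bl_p\PP(\ba,d)$ is not a MDS.

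We claim that $(\ba,d)$ determines $\br$ and $u$. Suppose that it also arises from $\br'$ and $u'$. Then $\br'=j\br+d\by$ for some $j\in\Z$ and $\by\in\Z^n$, and all ratios $r_i'/r_i$ lie in $[1/1.01,1.01]$. If $\br'\neq\br$, these two coprime vectors are not proportional, so $\by$ is not a multiple of $\br$. Lemma \ref{bounds}(ii) then gives
\[
\frac1{\nu(\br)}\leq\frac1d\Bigl(\max_i\frac{r_i'}{r_i}-\min_i\frac{r_i'}{r_i}\Bigr)<\frac1d,
\]
contrary to $d\geq\nu(\br)$. So $\br'=\br$. As $\br$ is coprime, $u'\equiv u\pmod d$.

Each $\br$ therefore contributes $\sum\varphi(d)$ distinct vectors, where $d$ runs over its gaps in the given range and $\varphi$ is Euler's function. At least $D/400$ of these gaps exceed $D/400$. By the Cauchy--Schwarz inequality and the elementary bound $\sum_{d\leq D}d/\varphi(d)\leq2D$,
\[
\sum\varphi(d)\geq\frac D{400}\cdot\frac{(D/400)^2}{2D}.\qedhere
\]
\end{proof}

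We also use the following theorem of Elizalde and Woods \cite[Thm.~1]{EW}. Choose the entries of an $(n-1)\times n$ matrix independently and uniformly, each from its own set of $t$ consecutive integers, all bounded in absolute value by a polynomial in $t$. As $t\to\infty$, the probability that the rows extend to a basis of $\Z^n$ tends to $\prod_{j=2}^n\zeta(j)^{-1}>0$, where $\zeta$ here denotes the Riemann zeta function.

\begin{proof}[Proof of Theorem \ref{positive}]
It suffices to prove an exponential lower bound for all large $n$, and positivity for each $n\geq3$.

\emph{Large $n$.} Let $n\geq10^6$, let $R$ be a large integer, and put $\rho=R^{n/(n-1)}$ and $D=10^4\rho$. Apply Proposition \ref{random} with $n-1$ in place of $n$. All but a proportion $8n(3/4)^{n-1}$ of the vectors $\br\in[R]^n$ are coprime, satisfy $\nu(\br)\leq8000\rho$, and have at most $\rho$ semigroup elements in $[0,D]$. Such a vector has more than $D/200$ gaps in $[8080\rho,D]$.

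A proportion at least $(4/5)^n$ of $[R]^n$ lies in $[R/5,R]^n$. So once $n$ exceeds an absolute constant, Lemma \ref{count} applies with
\[
\#\cS\geq\tfrac12(4/5)^nR^n=\tfrac12(4/5)^n(D/10^4)^{n-1}.
\]
Given $N$, take the largest $R$ with $505D\leq N$. Then $505D/N\to1$ as $N\to\infty$, and
\[
\liminf_{N\to\infty}\delta(n,N)\geq\frac{c_0\,(4/5)^n}{2\cdot10^{4(n-1)}\cdot505^{n+1}}.
\]

\emph{Any $n\geq3$.} Fix an integer $Q>n$, large in terms of $n$. Let $t\to\infty$ and put $g=Qt$. Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$, and consider the $t^{n(n-1)}$ matrices with rows
\[
b_i=g(e_i-e_n)+\epsilon_i,\qquad\epsilon_i\in\{0,\dots,t-1\}^n,\qquad1\leq i\leq n-1.
\]
By \cite{EW}, for a positive proportion of them the rows extend to a basis of $\Z^n$. For such a matrix, the absolute values of the maximal minors form a coprime vector $\br$, and the rows are a basis of $\br^\perp\cap\Z^n$. Moreover $\br/g^{n-1}\to(1,\dots,1)$ uniformly as $Q\to\infty$.

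Different matrices give different vectors $\br$. Indeed, let $\sum c_ib_i$ be a nonzero integer combination, with $|c_j|$ maximal. Its $j$-th entry has absolute value at least $|c_j|(g-nt)\geq t$. But corresponding rows of two of our matrices differ by less than $t$ in every entry. So they coincide if they lie in the same lattice $\br^\perp\cap\Z^n$.

The only negative entry of $b_i$ is the last one, and it is at least $-g$. So the binomial attached to $b_i$ has degree at most $gr_n$. For $Q$ large, Lemma \ref{bounds}(i) gives $\nu(\br)\leq1.01g^n$.

The number of $\xi\in\NN^n$ with $\br\cdot\xi\leq y$ lies between $y^n/(n!\prod r_i)$ and $(y+\sum r_i)^n/(n!\prod r_i)$. Since $n\geq3$,
\[
\frac{1.2^n-1.1^n}{n!}\leq0.1\cdot\frac{1.2^{n-1}}{(n-1)!}\leq0.072.
\]
Hence, for $Q$ and $t$ large, $\Gamma(\br)$ has at most $0.08g^n$ elements in $(1.1g^n,1.2g^n]$. This interval therefore contains at least $0.01g^n$ gaps, all larger than $1.01\,\nu(\br)$.

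Lemma \ref{count} now applies with $R=2g^{n-1}$, $D=1.2g^n$ and $\#\cS\gg_ng^{n(n-1)}\gg_nD^{n-1}$. It gives $\gg_nD^{n+1}$ weight vectors in $[1,505D]^{n+1}$. Given $N$, take the largest $t$ with $505D\leq N$. We conclude that $\liminf_{N\to\infty}\delta(n,N)>0$.
\end{proof}

\section{Sharpness and comparison with earlier examples}\label{comparison}

We first show that the bound in Theorem \ref{main} is sharp. Our blow-ups are $\Q$-factorial and klt. So by \cite{BCHM} they are MDS whenever $-K$ is nef and big.

\begin{example}\label{sharp}
Let $\ba=(6,10,15)$. The binomials $x^5-y^3$ and $y^3-z^2$ give $\nu(\ba)\leq30$, and $\nu(\ba)\geq\sqrt{6\cdot10\cdot15}=30$. The integer $29=\nu(\ba)-1$ is a gap. On $\bl_p\PP(6,10,15,29)$ we have $-K=2(30H-E)$. This class is nef by \eqref{adjoin}, and big because $(30H-E)^3=1/29$. So the blow-up is a MDS.

Next let $a,b\geq2$ be coprime, $\ba=(a,b,a+b)$ and $d=ab-a-b$. Then $d$ is a gap. Since $\nu(a,b)=ab$, we have $\nu(\ba)\leq ab$ by \eqref{adjoin}. On $\bl_p\PP(a,b,d)$ the class $-K=abH-E$ is nef by \eqref{adjoin}, with square $ab/d-1>0$. By Proposition \ref{polynomial}, $\bl_p\PP(\ba,d)$ is a MDS. Here $d/\nu(\ba)\geq1-1/a-1/b$. So no constant $\theta<1$ can be inserted in Theorem \ref{main}, even for pairwise coprime triples.
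\end{example}

Some restriction on the $d_i$ is also necessary in Corollary \ref{plane}, since a weight equal to $1$ always gives a MDS. Note also that $\nu(a,b)=ab$ exceeds every gap of $\Gamma(a,b)$. So our obstruction never occurs on a surface, and the range left out of Theorem \ref{main} contains the classification problem for weighted projective planes.

Now fix $n\geq3$ and let $N\to\infty$. Under condition (A), one weight is a nonnegative integer combination of three others. If all weights lie in $[\epsilon N,N]$, the coefficients are at most $1/\epsilon$, so the weight vector lies on one of finitely many hyperplanes. Thus the weights of \cite{He} have density zero. The criterion of \cite[Thm.~2.11]{GK19} and its analogue in dimension $n$ require two of the weights to have a common multiple at most $N^{1+1/n}$. This is again a condition of density zero. Hence almost all the weights counted in Theorem \ref{positive} are covered by neither result.

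In the language of \cite{GK19}, the condition $d\notin\Gamma(\br)$ of Proposition \ref{cusp} says that the lattice slice next to a vertex is empty. This case is excluded by condition (3) of \cite[Cor.~2.5]{GK19}.

\begin{remark}
Does $\liminf_{N\to\infty}\delta(n,N)$ tend to $1$ as $n\to\infty$? Our method needs a one-parameter subgroup which computes the nef threshold. Proposition \ref{random} determines the typical threshold only up to a constant factor, which is not enough to decide whether such a subgroup usually exists in this range.
\end{remark}

\section{Application}\label{application}

Almost every weighted projective plane, whether or not its blow-up is a MDS, gives an explicit example in dimension $3$.

\begin{corollary}
Let $(a,b,c)$ be coprime, and suppose that no two distinct monomials of degree less than $2(a+b+c)$ have the same degree. Let $F$ be the largest gap of $\Gamma(a,b,c)$. Then $\bl_p\PP(a,b,c,F)$ is not a MDS. The hypothesis holds for all coprime triples outside a set of density zero.
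\end{corollary}

\begin{proof}
By Herzog \cite{Her}, the prime ideal of the monomial curve is minimally generated by two or three binomials. Let $D_1\leq D_2\,(\leq D_3)$ be their degrees. By hypothesis $D_1\geq2(a+b+c)$. The first two generators are irreducible and not proportional, so they do not both vanish on a curve of $\PP(a,b,c)$. By \eqref{bezout}, $\nu(a,b,c)\leq D_2$.

The semigroup ring is Cohen--Macaulay of codimension two, and its Hilbert series is a rational function of degree $F$. So $F+a+b+c$ is the largest degree of a minimal syzygy among the generators. With two generators this degree is $D_1+D_2$. With three generators there are two syzygies. Their degrees add up to $D_1+D_2+D_3$, because the numerator of the Hilbert series has a double zero at $1$. In both cases
\[
F+a+b+c\geq D_2+D_1/2.
\]
Hence $F\geq D_2\geq\nu(a,b,c)$, and Theorem \ref{main} applies.

Finally, a triple in $[\epsilon N,N]^3$ which violates the hypothesis satisfies a nonzero linear relation with integer coefficients at most $6/\epsilon$ in absolute value. There are $O_\epsilon(N^2)$ such triples, which proves the last statement.
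\end{proof}

\end{document}
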